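# Almost positive roots for arbitrary quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a system of almost positive roots to every quiver without loops and 2-cycles. Its positive roots are the exponents occurring in the cluster scattering diagram. We prove that mutation at any vertex acts on this system by a piecewise-linear reflection preserving multiplicities. The real roots are in bijection with the cluster variables, and every positive real root is the dimension vector of a rigid brick over the Jacobian algebra. The real roots are transposed denominator vectors. Ordinary denominator vectors need not be roots, and the example showing this disproves the source–sink conjecture of N. Reading and S. Stella.

## 1. Introduction

This paper extends to all quivers the link between roots, representations and clusters that R. Marsh, M. Reineke and A. Zelevinsky [MRZ] established for Dynkin quivers. Combined with [FZ], their work gives the following picture.

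1. Reversing the arrows at a source or sink $k$ acts on the almost positive roots by a piecewise-linear reflection $\sigma_k$.
2. The almost positive roots label the cluster variables, and their coordinates are compatibility degrees.
3. The positive roots are the dimension vectors of the indecomposable representations, and $\sigma_k$ comes from a reflection functor.

For an acyclic quiver, the non-initial cluster variables correspond through their denominators to the real Schur roots [CK]. In the presence of oriented cycles, a cluster variable $x$ still has an associated representation $M_x$ [DWZ2]. However, its dimension vector may differ from the denominator vector of $x$ [BMR, FK], and denominator vectors do not in general follow the expected rule when the initial seed is mutated [RS].

We show that all three statements have counterparts for every quiver and for mutation at every vertex.

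Let $Q$ be a finite quiver without loops and 2-cycles, with vertex set $I$ and with $a_{ij}$ arrows from $i$ to $j$. Let $\Pi=\{\alpha_i\}$ be the standard basis of $\mathbb Z^I$. For $d\in\mathbb Z^I$ put
$$\operatorname{in}_k(d)=\sum_i a_{ik}d_i,\qquad \operatorname{out}_k(d)=\sum_j a_{kj}d_j .$$
Let $\sigma_k$ be the map changing only the $k$-th coordinate, by
$$(\sigma_kd)_k=\max(\operatorname{in}_k(d),\operatorname{out}_k(d))-d_k .$$
We call $d$ a *non-negative frieze* if it stays non-negative along every sequence of mutations, each $\sigma_k$ being computed in the current quiver.

In Section 2 we define the *multiplicity* $m_Q(d)$ as the largest exponent with which $1+z^d$ occurs at a generic point of $d^\perp$ in the cluster scattering diagram of [GHKK]. The *positive roots* are the vectors of non-zero multiplicity. Together with $-\Pi$ they form the set $\Phi_{\ge-1}(Q)$.

For cluster variables $x,y$, let $(x\|y)$ be the exponent of $x$ in the denominator of $y$, computed in a cluster containing $x$. If $(x_i)$ is the initial cluster, the denominator vector of $x$ is $\sum(x_i\|x)\alpha_i$. We use instead its transpose
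$$\beta_x=\sum_i(x\|x_i)\,\alpha_i .$$

**Theorem 1.1.** *Let $Q$ be any finite quiver without loops and 2-cycles.*

*(a) For every vertex $k$, the map $\sigma_k$ is a bijection $\Phi_{\ge-1}(Q)\to\Phi_{\ge-1}(\mu_kQ)$. It preserves the multiplicities of the positive roots other than $\alpha_k$.*

*(b) The map $x\mapsto\beta_x$ is a bijection from the cluster variables onto the elements of $\Phi_{\ge-1}(Q)$ which are not non-negative friezes. If $x$ is not initial, then $m_Q(\beta_x)=1$ and $m_Q(r\beta_x)=0$ for $r\ge2$.*

*(c) Let $W$ be a non-degenerate potential on $Q$. If $x$ is not initial, then $M_x$ has a subquotient $U$ with*
$$\underline{\dim}\,U=\beta_x,\qquad \operatorname{End}U=\mathbb C,\qquad \operatorname{Ext}^1(U,U)=0 .$$

Following Kac [Ka], we call the $\beta_x$ *real* roots and the remaining roots *imaginary*.

The difficulty in (a) is that mutation moves the two halves of a scattering diagram by two different linear maps. One exponent may therefore have two images. We show that the exponent of $1+z^d$ is largest near one particular weight $\theta_d$, and that near this weight the relevant linear map agrees with $\sigma_k$ on $d$. This gives (a) and (b) in Section 3. In Section 4 we follow the same weight with reflection functors to obtain (c). Section 5 compares roots with ordinary denominators.

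The weight $\theta_d$ goes back to Schofield [Sc]. It is the self-stability condition of [BMP], and motion towards it reverses the attractor flow of [KS]. For two vertices, (a) amounts to the reflection symmetry of Gross and Pandharipande [GP]. The functors of Section 4 are module-theoretic versions of the equivalences of Keller and Yang [KY], and Mou [Mo] has applied them to stability. Our proofs of (a) and (b) rest on the positivity and mutation theorems of [GHKK].

Theorem 1.1 falls short of a full analogue of Kac's theorem. We show that every imaginary root can be mutated into a fundamental region, but we do not determine which vectors of that region are roots (see Remark 3.5). We also leave open whether every rigid decorated representation comes from a cluster monomial when $Q$ has a reddening sequence.

## 2. Roots of a quiver

Define a skew-symmetric form on $\mathbb Z^I$ by $\langle\alpha_i,\alpha_j\rangle=a_{ij}-a_{ji}$. A *weight* is a linear form on $\mathbb R^I$. For non-zero $d\in\mathbb Z^I$, let $d^\perp$ be the hyperplane of weights vanishing on $d$. It contains the weight
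$$\theta_d=\langle-,d\rangle,\qquad \theta_d(\alpha_k)=\operatorname{out}_k(d)-\operatorname{in}_k(d).\tag{2.1}$$
A weight in $d^\perp$ is *generic* if the only lattice points on which it vanishes are the rational multiples of $d$. We write $d>0$ if $d$ is non-zero with non-negative coordinates, and $|d|=\sum d_i$.

Let $\mathfrak D_Q$ be the cluster scattering diagram of the form $\langle-,-\rangle$. We form it with principal coefficients and project it to the space of weights.

Its walls are rational polyhedral cones in hyperplanes $d^\perp$, with $d>0$ primitive, carrying power series in $z^d$. Such a wall is *incoming* if it contains $-\theta_d$, and $\theta_d$ is its *outgoing direction*. The diagram is finite modulo each degree. It is consistent, meaning that the product of the wall-crossing automorphisms around any loop is trivial. Its only incoming walls are $(\alpha_i^\perp,1+z^{\alpha_i})$.

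We use two positivity results.

**(P1)** [GHKK, Theorem 1.13]. Up to equivalence, every wall of $\mathfrak D_Q$ carries a function $(1+z^e)^c$ with $e>0$ and $c$ a positive integer.

**(P2)** [GHKK, Appendix C.3]. Consider finitely many lines through the origin of a plane, carrying functions of this form. Their consistent completion by outgoing rays is unique up to equivalence, and the added rays can be taken to carry functions of the same form.

Let $d>0$ be primitive and $\theta\in d^\perp$ generic. By (P1), the product of the functions on the walls through $\theta$ can be written uniquely as
$$\prod_{r\ge1}(1+z^{rd})^{\Omega_\theta(rd)},\qquad \Omega_\theta(rd)\in\mathbb Z_{\ge0}.$$
For $d=\alpha_i$ this product is $1+z^{\alpha_i}$ [GHKK, Section 1.3]. We put $\Omega_\theta(e)=0$ unless $e>0$.

**Definition 2.1.** The *multiplicity* $m_Q(d)$ of a non-zero vector $d$ is the maximum of $\Omega_\theta(d)$ over all generic $\theta\in d^\perp$. We set
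$$\Phi_{>0}(Q)=\{d: m_Q(d)>0\},\qquad \Phi_{\ge-1}(Q)=\Phi_{>0}(Q)\cup(-\Pi).$$

Thus every exponent that occurs anywhere in the diagram is a root. The next result shows that it suffices to look in one place.

**Proposition 2.2.** *We have $\Omega_\theta(d)=m_Q(d)$ for every generic $\theta\in d^\perp$ sufficiently close to $\theta_d$.*

**Proof.** We may assume $d>0$, and we work modulo degrees greater than $|d|$. The diagram is then finite. Hence there is a finite arrangement of rational hyperplanes in $d^\perp$ such that $\Omega_\theta(d)$ is constant on each chamber. Each of these hyperplanes has the form $L^\perp$, where $L\subset\mathbb Z^I$ is a saturated sublattice of rank two containing $d$.

Consider two chambers adjacent along $L^\perp$, and a general point of their common facet. Only walls with exponents in $L$ pass through this point. Near it, the diagram is the inverse image of a consistent diagram of rays in the plane $L_{\mathbb R}^*$. The two chambers correspond to the two rays of the line $d^\perp$ in this plane.

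Suppose first that $\theta_d\in L^\perp$. Then the form vanishes on $L$, so all wall-crossing automorphisms of the planar diagram commute. Consistency says that the signed sum of their logarithms is zero. The logarithms are graded by $L$, and different lines contribute in different degrees. So the two rays of each line carry the same function, and $\Omega_\theta(d)$ is the same on the two chambers.

Suppose next that $\theta_d\notin L^\perp$. Then the form is non-degenerate on $L$. Each line $e^\perp$ of the planar diagram has an incoming ray, spanned by $-\theta_e|_L$, and an outgoing ray, spanned by $\theta_e|_L$. Extend each incoming ray, with its function, to the whole line. The planar diagram is a consistent completion of these lines by outgoing rays.

By (P1) and (P2), the function on each outgoing ray is therefore the function on the opposite ray multiplied by factors $(1+z^e)^c$ with $c>0$. So $\Omega_\theta(d)$ is weakly larger on the side of $L^\perp$ containing $\theta_d$.

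Now let $C$ be any chamber, and let $C_0$ be a chamber whose closure contains $\theta_d$. A general segment from $C$ to $C_0$ crosses the separating hyperplanes one at a time. At each crossing it enters a half-space whose closure contains $\theta_d$. By the two cases above, $\Omega_\theta(d)$ does not decrease. Its value on $C_0$ is thus the maximum. Finally, every generic weight close to $\theta_d$ lies in such a chamber $C_0$. ∎

## 3. Cluster variables from roots

Fix $k\in I$ and put $Q'=\mu_kQ$. Primes refer to $Q'$. Let $s_k^-$ and $s_k^+$ be the linear involutions of $\mathbb Z^I$ which change only the $k$-th coordinate, by
$$(s_k^-d)_k=\operatorname{in}_k(d)-d_k,\qquad (s_k^+d)_k=\operatorname{out}_k(d)-d_k .$$
The rule for quiver mutation is equivalent to either of the identities
$$\langle s_k^\pm e,s_k^\pm d\rangle'=\langle e,d\rangle .\tag{3.1}$$
Define a map on weights by
$$\phi_k(\theta)=\begin{cases}\theta\circ s_k^-&\text{if }\theta(\alpha_k)\le0,\\ \theta\circ s_k^+&\text{if }\theta(\alpha_k)\ge0.\end{cases}$$
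The two expressions agree when $\theta(\alpha_k)=0$. Since mutation interchanges $\operatorname{in}_k$ and $\operatorname{out}_k$, the maps $\phi_k$ and $\sigma_k$ are inverse to the corresponding maps for $Q'$. In particular, $\phi_k$ is a homeomorphism.

In these coordinates, the mutation theorem [GHKK, Theorem 1.24] reads as follows.

**(M)** If $\theta\in d^\perp$ is generic and $\theta(\alpha_k)$ is non-zero with sign $\varepsilon$, then $\Omega'_{\phi_k\theta}(s_k^\varepsilon d)=\Omega_\theta(d)$.

**Lemma 3.1.** *We have $\phi_k(\theta_d)=\theta'_{\sigma_kd}$. Suppose that $d\notin\mathbb Z\alpha_k$ and that $\theta\in d^\perp$ is generic and sufficiently close to $\theta_d$. Then $\theta(\alpha_k)\ne0$, its sign $\varepsilon$ satisfies $s_k^\varepsilon d=\sigma_kd$, and $\phi_k\theta$ is generic in $(\sigma_kd)^\perp$.*

**Proof.** By (2.1), we have $\sigma_kd=s_k^\varepsilon d$ whenever $\varepsilon\theta_d(\alpha_k)\ge0$. For such $\varepsilon$, (3.1) gives
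$$(\phi_k\theta_d)(e)=\langle s_k^\varepsilon e,d\rangle=\langle e,\sigma_kd\rangle' .$$
This is the first assertion.

Genericity gives $\theta(\alpha_k)\neq0$. If $\theta$ is close to $\theta_d$, the sign $\varepsilon$ of $\theta(\alpha_k)$ satisfies $\varepsilon\theta_d(\alpha_k)\ge0$, so $s_k^\varepsilon d=\sigma_kd$. The last assertion holds because $s_k^\varepsilon$ is an automorphism of the latt. ∎

**Theorem 3.2.** *If $d\notin\mathbb Z\alpha_k$, then $m_{Q'}(\sigma_kd)=m_Q(d)$. The map $\sigma_k$ is a bijection $\Phi_{\ge-1}(Q)\to\Phi_{\ge-1}(Q')$.*

**Proof.** Take a generic $\theta\in d^\perp$ close to $\theta_d$. By Lemma 3.1, $\phi_k\theta$ is generic in $(\sigma_kd)^\perp$ and close to $\theta'_{\sigma_kd}$. Proposition 2.2 and (M) give
$$m_Q(d)=\Omega_\theta(d)=\Omega'_{\phi_k\theta}(\sigma_kd)=m_{Q'}(\sigma_kd).$$
The only positive root in $\mathbb Z\alpha_k$ is $\alpha_k$, and $\sigma_k$ interchanges $\alpha_k$ and $-\alpha_k$. For $j\ne k$, one of $a_{jk},a_{kj}$ is zero, so $\sigma_k$ fixes $-\alpha_j$. ∎

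This proves Theorem 1.1(a).

We turn to the cluster algebra of $Q$, whose exchange relations are
$$x_kx_k'=\prod_ix_i^{a_{ik}}+\prod_jx_j^{a_{kj}} .\tag{3.2}$$
Cao and Li [CL] proved that $(x\|y)$ does not depend on the choice of a cluster containing $x$. They also proved that it is $-1$ if $x=y$, zero if $x\neq y$ lie in a common cluster, and positive otherwise.

Write $\beta_x^t$ for the vector $\beta_x$ computed in the seed $t$. It equals $-\alpha_i$ if $x$ is the $i$-th variable of $t$, and it is non-negative if $x$ does not belong to $t$.

All cluster variables are subtraction-free expressions in a cluster containing $x$. So the order of the pole along $x=0$ of the sum in (3.2) is the larger of the orders for its two terms. Hence
$$\beta_x^{\mu_kt}=\sigma_k\beta_x^t .\tag{3.3}$$

**Proof of Theorem 1.1(b).** In a seed containing $x$, the vector $\beta_x$ is a negative simple root. By (3.3) and Theorem 3.2, it belongs to $\Phi_{\ge-1}$ in every seed. It is clearly not a non-negative frieze.

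If $\beta_x=\beta_y$ in one seed, the same holds in all seeds. A seed containing $x$ then gives $(y\|x)=-1$, so $x=y$.

Suppose $d\in\Phi_{\ge-1}(Q)$ is not a non-negative frieze. Some sequence of mutations takes $d$ to a vector with a negative coordinate. By Theorem 3.2 this vector is a negative simple root $-\alpha_i$. If $x$ is the $i$-th variable of that seed, (3.3) gives $d=\beta_x$.

Finally, let $x$ be non-initial. Choose a sequence of mutations
$$t_0,\ t_1,\ \dots,\ t_\ell,\ t_{\ell+1}\tag{3.4}$$
from the initial seed, in which only the last seed contains $x$. Then $\beta_x^{t_\ell}=\alpha_i$ for some $i$. At an earlier step, in a direction $k$, the vector $\beta_x$ is positive both before and after the mutation. So it is not a multiple of $\alpha_k$. The maps $\sigma_k$ are positively homogeneous, so Theorem 3.2 gives $m_Q(r\beta_x)=m_{Q_{t_\ell}}(r\alpha_i)$ for all $r\ge1$. This is $1$ for $r=1$ and $0$ otherwise. ∎

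**Corollary 3.3.** *Every imaginary root is mutation equivalent to a root $d$, of the same multiplicity, in the fundamental region*
$$2d_k\le\max(\operatorname{in}_k(d),\operatorname{out}_k(d))\quad\text{for all }k\in I.$$

**Proof.** Choose a seed in which $|d|$ is smallest. ∎

We also obtain a form of Gabriel's finiteness criterion.

**Corollary 3.4.** *A quiver has no imaginary roots if and only if it is mutation equivalent to a disjoint union of Dynkin quivers.*

**Proof.** By Theorem 3.2 we may mutate freely. Consider an alternating Dynkin quiver and a non-negative frieze $d$. At a source or sink, $\sigma_k$ acts on non-negative vectors as the ordinary simple reflection. Hence $c^rd\ge0$ for all $r\geq 0$, where $c$ is a bipartite Coxeter element. Since $c$ has finite order and no non-zero fixed vector, the sum of the orbit of $d$ is zero. Thus $d=0$. The same argument applies to disjoint unions.

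In the remaining case, some mutation equivalent quiver has $a_{ij}\ge2$ for a pair of vertices [FZ]. Consistency in degree two shows that $\Omega_\theta(\alpha_i+\alpha_j)$ jumps by $a_{ij}$ across $\alpha_i^\perp\cap\alpha_j^\perp$. So $\alpha_i+\alpha_j$ has multiplicity at least two, and it is imaginary by Theorem 1.1(b). ∎

**Remark 3.5.** A non-negative frieze with connected support need not be a root. For the oriented triangle with double arrows, $d=(1,1,1)$ is fixed by all mutations. Here $\theta_d=0$, so any wall in $d^\perp$ would be incoming. Hence there is none.

## 4. Reflection functors and stability

Let $W$ be a non-degenerate potential on $Q$ over $\mathbb C$, and put $(Q',W')=\mu_k(Q,W)$ as in [DWZ1]. A *representation* is a finite-dimensional module over the completed Jacobian algebra. The algebra itself may have infinite dimension.

For a weight $\theta$, call a subrepresentation $N\subset M$ *$\theta$-maximal* if $\theta(\underline{\dim}\,N)$ is as large as possible. These subrepresentations are closed under sums and intersections. Let $M[\theta]$ be the quotient of the greatest one by the least one.

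The representation $M$ is *$\theta$-semistable* if both $0$ and $M$ are $\theta$-maximal. This is King's notion. The semistable representations form an abelian subcategory closed under extensions, and its simple objects are the stable ones. The subquotient $M[\theta]$ is always semistable.

### 4.1. Construction

We recall the local description of mutation from [DWZ1, Sections 5 and 10]. Let $Q^\circ$ be obtained from $Q$ by removing $k$ and adding an arrow $[ba]$ for each path $ba$ of length two through $k$. The potential $W$ induces a potential $[W]$ on $Q^\circ$.

Let $M^\circ$ be a nilpotent representation of $Q^\circ$ satisfying $\partial_c[W]=0$ for the arrows $c$ inherited from $Q$. Put
$$M_{\rm in}=\bigoplus_{i\to k}M_i,\qquad M_{\rm out}=\bigoplus_{k\to j}M_j .$$
The arrows $[ba]$ define a map $p:M_{\rm in}\to M_{\rm out}$. The derivatives $\partial_{[ba]}[W]$ define a map $h:M_{\rm out}\to M_{\rm in}$.

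A representation of $(Q,W)$ amounts to such an $M^\circ$ together with maps
$$M_{\rm in}\xrightarrow{f}M_k\xrightarrow{g}M_{\rm out},\qquad gf=p,\quad fh=0,\quad hg=0 .\tag{4.1}$$
The Jacobian algebra of $(Q',W')$ is isomorphic to that of the premutation. So a representation of $(Q',W')$ amounts to such an $M^\circ$ together with maps
$$M_{\rm out}\xrightarrow{f'}M'_k\xrightarrow{g'}M_{\rm in},\qquad g'f'=-h,\quad pg'=0,\quad f'p=0 .\tag{4.2}$$
In both cases nilpotency follows from that of $M^\circ$, because the entries of $p$ and $h$ are combinations of paths of positive length in $Q^\circ$.

If $f$ is surjective, define $\Sigma_kM$ by
$$M'_k=\operatorname{Ker}f,\qquad f'=-h,\qquad g'=\text{the inclusion}.$$
The relations (4.2) follow from (4.1).

Conversely, suppose $g'$ is injective. Put $M_k=\operatorname{Coker}g'$, let $f$ be the projection, and let $g$ be induced by $p$. Then $fh=-fg'f'=0$. Also $hgf=-g'f'p=0$, so $hg=0$.

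Thus $\Sigma_k$ is an equivalence from the representations with $f$ surjective to those with $g'$ injective. It acts on dimension vectors by $s_k^-$.

**Lemma 4.1.** *Let $M$ and $M'$ be as in (4.1) and (4.2), with the same $M^\circ$ and with $\operatorname{Im}g'=\operatorname{Ker}f$. Suppose $\theta(\alpha_k)<0$. There is an inclusion-preserving bijection $N\mapsto N'$ from the $\theta$-maximal subrepresentations of $M$ to the $\phi_k\theta$-maximal subrepresentations of $M'$. It satisfies $N'^\circ=N^\circ$ and*
$$\underline{\dim}\,N'=s_k^-(\underline{\dim}\,N)+(\dim\operatorname{Ker}g')\,\alpha_k .\tag{4.3}$$
*In particular, $\underline{\dim}\,M'[\phi_k\theta]=s_k^-(\underline{\dim}\,M[\theta])$.*

**Proof.** Fix a subrepresentation $N^\circ\subset M^\circ$. It satisfies $p(N_{\rm in})\subset N_{\rm out}$ and $h(N_{\rm out})\subset N_{\rm in}$.

Its extensions to subrepresentations of $M$ are given by the subspaces
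$$f(N_{\rm in})\subset N_k\subset g^{-1}(N_{\rm out}).$$
Since $\theta(\alpha_k)<0$, the unique extension of largest weight has $N_k=f(N_{\rm in})$.

Its extensions to subrepresentations of $M'$ are given by the subspaces
$$f'(N_{\rm out})\subset N'_k\subset g'^{-1}(N_{\rm in}).$$
Since $(\phi_k\theta)(\alpha_k)>0$, the unique extension of largest weight has $N'_k=g'^{-1}(N_{\rm in})$.

For these two choices,
$$\dim N'_k=\dim\operatorname{Ker}g'+\dim(N_{\rm in}\cap\operatorname{Ker}f)=\dim\operatorname{Ker}g'+\dim N_{\rm in}-\dim N_k .$$
This is (4.3). As $\phi_k\theta=\theta\circ s_k^-$, the weights of $N$ and $N'$ differ by a constant independent of $N^\circ$. So the same $N^\circ$ maximize both. ∎

**Proposition 4.2.** *Suppose $\theta(\alpha_k)$ is non-zero with sign $\varepsilon$. The category of $\theta$-semistable representations of $(Q,W)$ is equivalent to that of $\phi_k\theta$-semistable representations of $(Q',W')$. The equivalence acts on dimension vectors by $s_k^\varepsilon$.*

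**Proof.** Mutation is an involution up to right-equivalence [DWZ1], and $\phi_k$ reverses the sign at $k$. So we may assume $\theta(\alpha_k)<0$.

A $\theta$-semistable representation has no quotient isomorphic to the simple $S_k$, so its map $f$ is surjective. A $\phi_k\theta$-semistable representation has no subrepresentation $S_k$, so its map $g'$ is injective.

For $M'=\Sigma_kM$, Lemma 4.1 shows that $0\subset M$ is maximal exactly when $0\subset M'$ is. It also shows that $M$ is maximal exactly when $M'$ is. Hence $\Sigma_k$ restricts to the required equivalence. ∎

### 4.2. Real roots and bricks

Let $x$ be a non-initial cluster variable, and choose a sequence (3.4). Starting from the negative simple decorated representation for $x$ at $t_{\ell+1}$, mutate back to $t_0$. The module part of the result is the representation $M_x$ of [DWZ2]. At $t_\ell$ it is a simple representation $S_i$.

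Mutation of decorated representations keeps $M^\circ$ and satisfies $\operatorname{Im}g'=\operatorname{Ker}f$. It is an involution up to right-equivalence [DWZ1, Section 10]. Lemma 4.1 therefore applies to each step, in whichever direction the weight is negative at $k$.

**Theorem 4.3.** *Let $\beta=\beta_x$, and let $\theta\in\beta^\perp$ be generic and sufficiently close to $\theta_\beta$. Then $U=M_x[\theta]$ is the unique $\theta$-stable representation of $(Q,W)$. It satisfies*
$$\underline{\dim}\,U=\beta,\qquad \operatorname{End}U=\mathbb C,\qquad \operatorname{Ext}^1(U,U)=0 .$$

**Proof.** Transport $\theta$ from $t_0$ to $t_\ell$ by the maps $\phi_k$. As noted after (3.4), at none of these steps is the current root a multiple of $\alpha_k$. By Lemma 3.1, the current weight is generic and non-zero at $k$. Moreover, the linear map selected by its sign takes the current root to the next one. We arrive at a generic weight in $\alpha_i^\perp$.

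A semistable representation for this last weight has dimension vector in $\mathbb Z\alpha_i$. There are no loops, so it is a direct sum of copies of $S_i$.

By Proposition 4.2, the $\theta$-semistable representations at $t_0$ form a category equivalent to that of finite-dimensional vector spaces. Its simple object $U$ has dimension vector $\beta$, and $\operatorname{End}U=\mathbb C$. Since the category is closed under extensions, $\operatorname{Ext}^1(U,U)=0$.

At $t_\ell$, the semistable subquotient of $M_x=S_i$ has dimension vector $\alpha_i$. Applying Lemma 4.1 at each step gives $\underline{\dim}\,M_x[\theta]=\beta$ at $t_0$. As $M_x[\theta]$ is semistable, it is isomorphic to $U$. ∎

This completes the proof of Theorem 1.1. It also locates the root inside the $F$-polynomial
$$F_x=\sum_e\chi(\operatorname{Gr}_e(M_x))\,y^e$$
of [DWZ2].

**Corollary 4.4.** *The Newton polytope of $F_x$ has an edge $[\gamma,\gamma+\beta_x]$, and the part of $F_x$ supported on this edge is $y^\gamma(1+y^{\beta_x})$.*

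**Proof.** For $\theta$ as in Theorem 4.3, the subquotient $M_x[\theta]$ is stable. So $M_x$ has exactly two $\theta$-maximal subrepresentations, and their dimension vectors differ by $\beta_x$. ∎

## 5. An application to denominators

We first check that transposition changes nothing in the classical case.

**Proposition 5.1.** *If $Q$ is acyclic, then $\beta_x$ is the denominator vector of $x$.*

**Proof.** This is clear for the initial variables. By [CK], the map $x\mapsto\underline{\dim}\,M_x$ is a bijection from the other variables onto the real Schur roots, and it gives their denominator vectors.

By Theorem 4.3, $\beta_x=\underline{\dim}\,M_{\pi(x)}$ for a variable $\pi(x)$, and $\beta_x\le\underline{\dim}\,M_x$. The map $\pi$ is injective by Theorem 1.1(b).

Suppose $\pi(x)\ne x$, with $\dim M_x$ minimal. Then $M_{\pi(x)}$ has smaller dimension, so $\pi(\pi(x))=\pi(x)$. This contradicts injectivity. ∎

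For arbitrary quivers, Reading and Stella [RS] conjectured that denominator vectors still transform by $\sigma_k$ when the initial seed is mutated at a *source or sink*. They proved this for surfaces. It would be the most direct extension of statement 1 of the introduction.

**Proposition 5.2.** *The source–sink conjecture is false. Moreover, a denominator vector need be neither a root nor the dimension vector of an indecomposable representation.*

**Proof.** We add a leaf to the three-vertex quiver underlying the example of Fu and Keller [FK]. Let $Q$ have the arrows
$$1\rightrightarrows2,\qquad 2\to3,\qquad 3\to1,\qquad 4\to3 .$$
Mutation at $3$, $2$, $1$, in this order, gives
$$x_3'=\frac{x_2x_4+x_1}{x_3},\qquad x_2'=\frac{x_1x_3'+1}{x_2},\qquad x=\frac{x_2'x_4+x_3'}{x_1}.$$
Thus
$$x=\frac{x_1x_2x_4^2+(x_1^2+x_2^2+x_3)x_4+x_1x_2}{x_1x_2x_3},$$
with denominator vector $(1,1,1,0)$.

Now mutate the initial seed at the source $4$, so that $x_4=(1+x_3)/x_4'$. We obtain
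$$x=\frac{x_1x_2(1+x_3)^2+(x_1^2+x_2^2+x_3)(1+x_3)\,x_4'+x_1x_2\,(x_4')^2}{x_1x_2x_3\,(x_4')^2}.$$
The new denominator vector is $(1,1,1,2)$, whereas $\sigma_4(1,1,1,0)=(1,1,1,1)$.

The vector $(1,1,1,2)$ is not a root of $\mu_4Q$ by Theorem 3.2, because $\sigma_4$ sends it to $(1,1,1,-1)$. The only arrow of $\mu_4Q$ at $4$ is $3\to4$. So every representation with this dimension vector has $S_4$ as a direct summand. ∎

In this example, (3.3) gives $\beta_x=(1,1,1,0)$ for $Q$ and $\beta_x=(1,1,1,1)$ for $\mu_4Q$. Hence $\beta_x$ cannot be replaced by the denominator vector in Theorem 1.1.
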